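\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\title{Variation of constants in dendriform algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Ebrahimi-Fard and Manchon for the
solution of the dendriform equation $X=a+\lambda X\succ b+\lambda c\prec X$.
The solution is a product of three factors. Such a product splits into three
terms, and these turn out to be the three terms of the equation. Only the
axioms are used, over any commutative ground ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

This note concerns the linear equation
\begin{equation}\label{eq:main}
	X=a+\lambda X\succ b+\lambda c\prec X
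\end{equation}
in a dendriform algebra in the sense of Loday \cite{Loday}. The main theorem
of Ebrahimi-Fard and Manchon's article \cite[Section 3.1]{EM} expresses its
solution through the two series defined by
\begin{equation}\label{eq:YZ}
	Y=\un+\lambda c\prec Y,\qquad\quad Z=\un+\lambda Z\succ b.
\end{equation}
With $*$ denoting the associative product, it reads
\begin{equation}\label{eq:sol}
	X=Y*\bigl(Y^{-1}\succ a\prec Z^{-1}\bigr)*Z.
\end{equation}
The proof in \cite{EM} inserts the equation for $Y$ into \eqref{eq:sol} and
expands. In the arXiv version this takes a chain of thirteen equalities, in
which auxiliary terms are produced and later recombined or cancelled. We show
that no such terms are needed.

A classical example tells us how to proceed. Let $a,b,c$ be continuous matrix
valued functions, write $I(f)(t)=\int_0^tf(s)\,ds$, and consider the problem
$$
	\dot W=a+\lambda Wb+\lambda cW,\qquad W(0)=0.
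$$
This is \eqref{eq:main} for $X=\dot W$, with $f\prec g=fI(g)$ and
$f\succ g=I(f)g$. Lagrange's method of variation of constants looks for $W$ in
the form $U\,I(u)\,V$, where $\dot U=\lambda cU$, $\dot V=\lambda Vb$ and
$U(0)=V(0)=1$. By the Leibniz rule,
$$
	\dot W=\dot U\,I(u)\,V+UuV+U\,I(u)\,\dot V=\lambda cW+UuV+\lambda Wb,
$$
so that $u=U^{-1}aV^{-1}$ solves the problem. An abstract dendriform algebra
has no derivative. However, the splitting $x*y=x\prec y+x\succ y$ can take the
place of the Leibniz rule, and the computation then goes through term by term.

The ingredients are known. That a dendriform algebra is a bimodule over its
associative algebra, with the splitting as a Leibniz (or cocycle) rule, can be
found in Uchino \cite[Section 2.2]{Uchino} and Bai \cite[Section 3.1]{Bai}.
The three-term expansion of a triple product occurs in the usual check that
$*$ is associative, and the related identity
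$x^{*(n+1)}=\sum_{p+q=n}x^{*p}\succ x\prec x^{*q}$ enters the derivation of
the pre-Lie Magnus expansion \cite{EMmagnus,EMtwisted}. Two later works come
close to the one-sided case $b=0$. Pietrzkowski \cite{P}, also guided by
variation of constants, solves one-sided inhomogeneous equations in
Rota--Baxter algebras, using exponentials and a Baker--Campbell--Hausdorff
recursion. Loday \cite[Theorem 3.1]{LodayExp} computes the product of two
series of the type $Y$, and the part of his formula which is linear in the
second variable amounts to the case $b=0$. For the two-sided formula we know
of no earlier proof other than that of \cite{EM}. Our contribution is the
observation that the three-term expansion proves it directly.

Section \ref{sect:dend} fixes the definitions, with attention to the unit.
Section \ref{sect:main} contains the proof, and also recovers the special
cases treated in \cite{EM}. In Section \ref{sect:appl} the solution is
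written out for Rota--Baxter algebras.


\section{Unital dendriform algebras}
\label{sect:dend}

Let $k$ be a commutative ring with unit. A \emph{dendriform algebra}
\cite{Loday} is a $k$-module $A$ with bilinear products $\prec$ and $\succ$
which, together with their sum
\begin{equation}\label{split}
	x*y=x\prec y+x\succ y,
\end{equation}
satisfy
\begin{align}
	(x\prec y)\prec z&=x\prec(y*z),\label{A1}\\
	(x\succ y)\prec z&=x\succ(y\prec z),\label{A2}\\
	(x*y)\succ z&=x\succ(y\succ z).\label{A3}
\end{align}
Adding the three axioms shows that $*$ is associative. We write
$x\succ y\prec z$ for either side of \eqref{A2}.

Let $\overline A=A\oplus k\un$ be the associative algebra obtained by
adjoining a unit to $(A,*)$, and set
\begin{equation}\label{unit}
	x\prec\un=\un\succ x=x,\qquad \un\prec x=x\succ\un=0\qquad (x\in A).
\end{equation}
Then $x\prec y$ and $x\succ y$ are defined, lie in $A$ and satisfy
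\eqref{split} whenever at least one of $x,y\in\overline A$ lies in $A$. The
undefined products $\un\prec\un$ and $\un\succ\un$ will not occur. Axiom
\eqref{A1} holds as soon as $x\in A$, axiom \eqref{A2} as soon as $y\in A$,
and axiom \eqref{A3} as soon as $z\in A$, the other two arguments being in
$\overline A$. Indeed, each becomes a tautology when one of those two
arguments is $\un$. In other words, $A$ is a unital
$(\overline A,*)$-bimodule, with left action $\succ$ and right action $\prec$.
In particular,
\begin{equation}\label{bimod}
	x\succ(x'\succ v\prec z')\prec z=(x*x')\succ v\prec(z'*z)
	\qquad(v\in A,\ x,x',z,z'\in\overline A).
\end{equation}

All of this extends coefficientwise to the formal series
$A[[\lambda]]\subset\overline A[[\lambda]]$. Each of the equations in
\eqref{eq:main} and \eqref{eq:YZ} has exactly one solution in
$\overline A[[\lambda]]$, since it gives every coefficient of the unknown in
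terms of the preceding ones. The series $Y$ and $Z$ have constant term $\un$,
so they are invertible for $*$ by the geometric series, e.g.
$Y^{-1}=\sum_{n\ge0}(\un-Y)^{*n}$.


\section{Linear equations in unital dendriform algebras}
\label{sect:main}

\subsection{The equation of degree $(1,1)$}

Fix $b,c\in A[[\lambda]]$, and let $Y=Y(c)$ and $Z=Z(b)$ solve \eqref{eq:YZ}.
For $v\in A[[\lambda]]$ we have $\un\prec v=0=v\succ\un$. Hence \eqref{eq:YZ},
followed by \eqref{A1} or \eqref{A3}, gives
\begin{align}
	Y\prec v&=\lambda(c\prec Y)\prec v=\lambda c\prec(Y*v),\label{left}\\
	v\succ Z&=\lambda v\succ(Z\succ b)=\lambda(v*Z)\succ b.\label{right}
\end{align}

\begin{thm}[Ebrahimi-Fard and Manchon \cite{EM}]\label{thm:main}
Let $A$ be a dendriform algebra and $a,b,c\in A[[\lambda]]$. Let
$Y,Z\in\overline A[[\lambda]]$ satisfy $Y=\un+\lambda c\prec Y$ and
$Z=\un+\lambda Z\succ b$. Then the unique solution of
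$$
	X=a+\lambda X\succ b+\lambda c\prec X
$$
in $\overline A[[\lambda]]$ is $X=Y*(Y^{-1}\succ a\prec Z^{-1})*Z$.
\end{thm}

\begin{proof}
Put $u=Y^{-1}\succ a\prec Z^{-1}\in A[[\lambda]]$, so that
$Y\succ u\prec Z=a$ by \eqref{bimod}. Apply \eqref{split} twice to
$X=(Y*u)*Z$, then \eqref{left} and \eqref{right}, and finally \eqref{A1}:
\begin{align*}
	X&=(Y\prec u)\prec Z\;+\;(Y\succ u)\prec Z\;+\;(Y*u)\succ Z\\
	 &=\lambda\bigl(c\prec(Y*u)\bigr)\prec Z\;+\;a\;+\;\lambda(Y*u*Z)\succ b\\
	 &=\lambda c\prec X\;+\;a\;+\;\lambda X\succ b.\qedhere
\end{align*}
\end{proof}

\begin{rmk}
The statement in \cite{EM} is the case where $k$ is a field of characteristic
zero and $a,b,c\in A$. There the inverses of $Y$ and $Z$ are introduced by
means of the antipode of a Hopf algebra. The proof above needs only their
existence.
\end{rmk}

\subsection{Particular cases}

Setting $b=0$ or $c=0$ in Theorem \ref{thm:main} shows that
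$Y*(Y^{-1}\succ a)$ solves $X=a+\lambda c\prec X$, and that
$(a\prec Z^{-1})*Z$ solves $X=a+\lambda X\succ b$. These formulas form a
separate lemma in \cite{EM}. The next two statements are also from \cite{EM}.
The first concerns $a=\un$, for which \eqref{eq:sol} is not defined.

\begin{prop}\label{prop:unit}
The solution of $X=\un+\lambda X\succ b+\lambda c\prec X$ is $Y*Z$.
\end{prop}

\begin{proof}
Put $v=Z-\un=\lambda Z\succ b$. By \eqref{eq:YZ}, \eqref{left} and
\eqref{A3},
\begin{align*}
	Y*Z&=Y+Y\prec v+Y\succ v\\
	   &=\un+\lambda c\prec(Y+Y*v)+\lambda(Y*Z)\succ b,
\end{align*}
and $Y+Y*v=Y*Z$.
\end{proof}

The second involves the pre-Lie product $x\rhd y=x\succ y-y\prec x$.

\begin{cor}
For $a,b\in A[[\lambda]]$ and $Z=Z(b)$, the solution of $X=a+\lambda X\rhd b$
is
$$
	X=Z^{-1}*\bigl(Z\succ a\prec Z^{-1}\bigr)*Z.
$$
\end{cor}

\begin{proof}
Take $c=-b$. The equation of Proposition \ref{prop:unit} is then also solved
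by $\un$, so $Y*Z=\un$ by uniqueness. Now apply Theorem \ref{thm:main} with
$Y=Z^{-1}$.
\end{proof}


\section{An application: Vogel's equation in Rota--Baxter algebras}
\label{sect:appl}

Let $A$ be an associative $k$-algebra with unit $1$, and let $R$ be a
Rota--Baxter operator of weight $\theta\in k$, that is, a linear map with
$$
	R(x)R(y)=R\bigl(R(x)y+xR(y)+\theta xy\bigr).
$$
Put $S=R+\theta\,\mathrm{id}$, $x\succ y=R(x)y$ and $x\prec y=xS(y)$. The
defining relation says that $R(x*y)=R(x)R(y)$, and adding $\theta\,x*y$ to
both sides gives $S(x*y)=S(x)S(y)$. Axioms \eqref{A1}--\eqref{A3} follow
\cite{Aguiar,E}. With $R(\un)=S(\un)=1$, both maps become unital algebra
morphisms from $(\overline A[[\lambda]],*)$ to $A[[\lambda]]$ with its
original product.

The equation
\begin{equation}\label{eq:Vogel}
	X=a+\lambda R(X)b-\lambda cS(X)
\end{equation}
was solved by Vogel \cite{Vogel} for commutative $A$. As observed in
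\cite{EM}, it is \eqref{eq:main} with $-c$ in place of $c$. Take $Y=Y(-c)$ and
$Z=Z(b)$. Theorem \ref{thm:main} gives $X=Y*u*Z$ with
$u=R(Y)^{-1}a\,S(Z)^{-1}$. Substituting this on the right of \eqref{eq:Vogel},
we obtain
$$
	X=a+\lambda R(Y)R(u)R(Z)\,b-\lambda c\,S(Y)S(u)S(Z),
$$
for any weight and without assuming commutativity. For $R=I$ and $\theta=0$
these are, up to the change of sign of $c$, the three terms of the Leibniz
rule in the Introduction.


\end{document}
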